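\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sa}{\sqrt{\alpha_n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{assD}{Assumptions D}
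\numberwithin{equation}{section}

\title{\Large Global Fluctuations of Spatio-Temporal Hybrid (PDMP) Models:\\ a Necessary and Sufficient Condition for the Central Limit Theorem.\\ Ion Channels in Arbitrary Dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.85\textwidth}
\emph{Abstract:} We prove a Central Limit Theorem for infinite-dimensional Piecewise Deterministic Markov Processes which extends that of Riedler and Thieullen. The fluctuations are centred at their mean. No rate is required in the Law of Large Numbers, and the linear part may be unbounded. Under our standing assumptions the Ornstein--Uhlenbeck limit holds if and only if the sums of squared jumps converge. The main assumption is a variance bound for Lipschitz observables. It follows from a Lipschitz condition on the coefficients and jump rates, and it cannot be omitted. For compartmental membrane models we obtain a Lindeberg--Feller criterion in every dimension, for arbitrary partitions of vanishing mesh and arbitrary channel numbers. We also give sharp conditions under which the mean may be replaced by a deterministic model.
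\end{minipage}
\end{center}

\section{Introduction}

This study concerns the fluctuations of Piecewise Deterministic Markov Processes (PDMPs) $Y^n$ in which an evolution equation is coupled to a jump process. Riedler, Thieullen and Wainrib \cite{RTW} proved that such processes converge to a deterministic trajectory $y$, and they proved a limit theorem for the associated martingales. Riedler and Thieullen \cite[Thm.~4.1]{RT} then showed that the global fluctuations $\sa(Y^n-y)$ converge to a generalised Ornstein--Uhlenbeck process. Their theorem is an infinite-dimensional counterpart of the results in \cite{Kurtz,PTW}; for reaction--diffusion models see \cite{Blount,Kot}.

That theorem has three limitations. First, it needs $Y^n-y$ to be of order $\alpha_n^{-1/2}$ in a Hilbert norm in which the coefficients satisfy Lipschitz conditions. For membranes this restricts the application in \cite{RT} to one space dimension and to fine partitions. Secondly, its condition (C7) asks for a bounded extension of the linear part to the space of the fluctuations. The Laplacian has no such extension, since its eigenvalues are unbounded. Thirdly, its conditions on the jumps are only sufficient.

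Theorem \ref{main} removes these limitations. We centre at $\E Y^n$ and replace the bound on $Y^n-y$ by the weaker requirement that Lipschitz functions of $Y^n_t$ have variance $O(1/\alpha_n)$. The nonlinear remainder may then be large on the scale of the fluctuations. However, its Lipschitz constant is small near $y$, and this forces it to be almost deterministic. The global fluctuations are therefore the linear response to the internal noise, and one condition on the squared jumps is necessary and sufficient. The assumptions of \cite{RT} imply ours (Proposition \ref{contain}), and the variance bound cannot be dropped (Example \ref{counter}).

\medskip

In electrophysiology, the question raised in the introduction of \cite{RT} is what plays the role of the system size. For a membrane divided into cells $D_k$ with $l_k\ge1$ channels, the answer is
\[
\alpha_n=\Big(\sum\nolimits_k|D_k|^2/l_k\Big)^{-1}.
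\]
We show in every dimension that the Central Limit Theorem holds if and only if each single channel is negligible and the spatial distribution of the noise converges (Theorem \ref{membrane}). The only requirement on the partitions is that their mesh $\delta_n$ tends to zero. The mean may be replaced by $y$ when $\alpha_n\delta_n^4\to0$, whereas the hypotheses of \cite{RT} require $\alpha_n\delta_n^2\to0$. The exponent $4$ is sharp (Theorem \ref{centring}).

\medskip

The closest earlier result is \cite{RT}, and we know of no later improvement of its abstract theorem. Laws of large numbers for one-dimensional models with individual channels are proved in \cite{Austin} and, with an error bound, in \cite{FMM}. Fluctuation theorems in other regimes are found in \cite{GT} (fast gating), \cite{CO} (spatial Hawkes processes), \cite{Huguet} (gene networks) and \cite{JT} (functionals of empirical measures).

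Several of our tools are known. Replacing a nonlinear fluctuation field by a linear one is the Boltzmann--Gibbs principle of \cite{BR}. The largest variance of a $1$-Lipschitz function is the spread constant of \cite{ABS}. Lipschitz extension from a set of large measure is a standard device in concentration of measure, see \cite{BNT}. The passage from a coupling to a variance bound follows \cite{BBL,Joulin,Ollivier}, and Lipschitz conditions of $L^1$ type on jump kernels appear in \cite{Graham}. Our contribution is to combine them into a linearisation principle for hybrid models, and to derive its consequences.

\medskip

Section \ref{setting} describes the processes and their limit. Section \ref{result} states the main theorem and discusses its assumptions, and Section \ref{proofs} proves it. Membranes are treated in Section \ref{appl}. Auxiliary proofs are collected in the appendices.

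\begin{remark}[Notation]
The bracket $\la x,\varphi\ra$ is the value of a functional $\varphi$ at $x$, and $\ast$ marks duals and adjoints. We write $\DD$ for Skorokhod spaces, $\Rightarrow$ for convergence in law and $[\,\cdot\,]$ for quadratic variation. A sequence is $C$-tight if it is tight in $\DD$ and all its limit points have continuous paths. Constants $C$ may depend on the time horizon $T$, but not on $n$. Numbered references to \cite{RT} are to the arXiv version.
\end{remark}

\section{Hybrid Models and their Linearisation}\label{setting}

\subsection{The processes}

Let $(U^n,\Theta^n)$ be regular PDMPs as in \cite[Sec.~2]{RT}. The component $\Theta^n$ jumps in a countable set at state-dependent rates, finitely often in bounded time. It acts through a coordinate process $z^n_t=z^n(\Theta^n_t)$ with values in a Hilbert space $E$. The continuous component solves $\dot U=A(z)U+B(U,z)$ in an evolution triplet $X\subset H\subset X^*$. The coefficients may depend on $n$. We put
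\[
Y^n=(U^n,z^n),\qquad J^n_t=z^n_t-z^n_{t-}.
\]

Let $\BB=\BB_1\times\BB_2$ be a separable Banach space in which $H\times E$ is continuously embedded. Its norm $\|\cdot\|$ is the sum of the norms of the factors. Let $A_0$ generate a $C_0$-semigroup on $\BB_1$, the case $A_0=0$ being allowed, and let $\cL=\mathrm{diag}(A_0,0)$. We assume that the dynamics can be written in $\BB$ as
\begin{equation}\label{mild}
Y^n_t=e^{t\cL}Y^n_0+\int_0^te^{(t-s)\cL}\beta^n_s\dd s+(0,M^n_t).
\end{equation}
The first component of $\beta^n$ is $(A(z^n)-A_0)U^n+B(U^n,z^n)$, and the second is the drift $\mathcal A^nz^n$ of the jump process. The martingale $M^n$ is the compensated sum of the jumps. The variables $\|Y^n_t\|$ and $\int_0^t\|\beta^n_s\|\dd s$ are assumed integrable. For a sequence $\alpha_n\to\infty$, the global and internal fluctuations are
\[
Z^n_t=\sa\,(Y^n_t-\E Y^n_t),\qquad W^n_t=\sa\,(0,M^n_t).
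\]

\subsection{The limiting equation}

Let $\cK(t)$, $t\ge0$, be a strongly continuous family of bounded operators on $\BB$. In applications it is the derivative of the drift along $y$. Let $S(t,s)$ be the evolution family of $\cL+\cK(t)$, given by the Dyson series. We use variation of constants in the following form. If $g$ is integrable, $w$ is c\`adl\`ag and $x_t=e^{t\cL}x_0+\int_0^te^{(t-s)\cL}(\cK(s)x_s+g_s)\dd s+w_t$, then
\begin{equation}\label{voc}
x_t=S(t,0)x_0+w_t+\int_0^tS(t,s)\big(\cK(s)w_s+g_s\big)\dd s .
\end{equation}

The test functions form a separable closed subspace $\cT=\cT_1\times\cT_2$ of $\BB^*$ which is invariant under $(e^{t\cL})^*$ and $\cK(t)^*$. By Pettis' theorem, the terms of the adjoint Dyson series are Bochner integrals in $\cT$. Hence $s\mapsto S(t,s)^*\varphi$ is a bounded measurable $\cT$-valued function for $\varphi\in\cT$. We identify $\Phi\in\cT_2$ with $(0,\Phi)$.

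For convergence in path space we fix a separable Hilbert space $\cH=\cH_1\times\cH_2$. We require that $\BB$ is continuously and densely embedded in $\cH$, that $\cH^*\subset\cT$, and that $\cH_2^*$ is dense in $\cT_2$.

Let $G_t$ be non-negative symmetric bilinear forms on $\cT_2$ with locally integrable norms. Let $W$ be the centred Gaussian process with
\[
\E\,W_t(\Phi)W_s(\Psi)=\int_0^{t\wedge s}G_r(\Phi,\Psi)\dd r,\qquad W_t(\psi,\Phi):=W_t(\Phi).
\]
Let $\zeta$ be a bounded linear map from $\cT$ to centred square-integrable random variables, independent of $W$. The mild solution of $\mathrm dZ=(\cL+\cK(t))Z\dd t+\mathrm dW$ with $Z_0=\zeta$ is
\begin{equation}\label{limit}
Z_t(\varphi)=\zeta\big(S(t,0)^*\varphi\big)+W_t(\varphi)+\int_0^tW_s\big(\cK(s)^*S(t,s)^*\varphi\big)\dd s,\qquad\varphi\in\cT .
\end{equation}
For $\Phi\in\cT_2$ we have $S(t,s)^*\Phi=\Phi+\int_s^tS(r,s)^*\cK(r)^*\Phi\dd r$. Fubini's theorem therefore gives $Z_t(\Phi)=\zeta(\Phi)+\int_0^tZ_r(\cK(r)^*\Phi)\dd r+W_t(\Phi)$. In particular,
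\begin{equation}\label{qv}
[Z(\Phi)]_t=\int_0^tG_s(\Phi,\Phi)\dd s .
\end{equation}

\section{Central Limit Theorem for fluctuations around the mean}\label{result}

\subsection{The main result}

\begin{assD}
The following conditions hold for every $T>0$.
\begin{itemize}
\item[(D1)] $\alpha_n\,\E\sum_{s\le T}\|J^n_s\|^2\le C$.

\item[(D2)] The process $Y^n$ takes values in a set $\cS_n\subset\BB$ with a separable metric $\rho_n(x,\tilde x)\ge\|x-\tilde x\|$. For all $t\le T$ and all $1$-Lipschitz $g:(\cS_n,\rho_n)\to\R$,
\[
\alpha_n\Var g(Y^n_t)\le C .
\]

\item[(D3)] We can write $\beta^n_t=f^n_t(Y^n_t)+r^n_t$, where $f^n_t:(\cS_n,\rho_n)\to\BB$ is deterministic, measurable in $t$ and $C$-Lipschitz for $t\le T$, and:
\begin{itemize}
\item[(i)] for every $t$ and $\varphi\in\cT$ there are sets $\cG_n$ with $\PP(Y^n_t\in\cG_n)\to1$ such that the Lipschitz constant of $x\mapsto\la f^n_t(x)-\cK(t)x,\varphi\ra$ on $\cG_n$ tends to zero;
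\item[(ii)] $\sa\int_0^T\E|\la r^n_t,\varphi_t\ra|\dd t\to0$ for every bounded measurable map $t\mapsto\varphi_t\in\cT$.
\end{itemize}

\item[(D4)] $\la Z^n_0,\varphi\ra\Rightarrow\zeta(\varphi)$ for all $\varphi\in\cT$.

\item[(D5)] For a dense set of times $t$, the sequence $(Z^n_t)_n$ is tight and uniformly integrable in $\cH$. Moreover, the continuous processes $R^n=Z^n-Z^n_0-W^n$ satisfy
\[
\lim_{\eta\to0}\sup_n\E\sup_{s,t\le T,\ |t-s|\le\eta}\|R^n_t-R^n_s\|_\cH=0 .
\]
\end{itemize}
\end{assD}

The Law of Large Numbers enters only through (D3)(i), where $\cG_n$ is typically a neighbourhood of $y(t)$ which shrinks arbitrarily slowly. Condition (D5) is needed only for convergence in path space.

\begin{theorem}[Central Limit Theorem]\label{main}
Assume \textnormal{(D1)--(D3)}.
\begin{itemize}
\item[(a)] Let $\widetilde Z^n_t=S(t,0)Z^n_0+W^n_t+\int_0^tS(t,s)\cK(s)W^n_s\dd s$. Then $\E|\la Z^n_t-\widetilde Z^n_t,\varphi\ra|\to0$ for all $t\ge0$ and $\varphi\in\cT$.

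\item[(b)] Assume also \textnormal{(D4)}, and that for all $t\geq0$ and $\Phi\in\cT_2$
\begin{equation}\tag{Q}\label{Q}
\alpha_n\sum_{s\le t}\la J^n_s,\Phi\ra^2\ \longrightarrow\ \int_0^tG_s(\Phi,\Phi)\dd s\qquad\text{in probability.}
\end{equation}
Then the finite-dimensional distributions of $\la Z^n_t,\varphi\ra$, $t\ge0$, $\varphi\in\cT$, converge to those of \eqref{limit}.

\item[(c)] Assume also \textnormal{(D4)} and \textnormal{(D5)}. Then $Z^n$ converges in law in $\DD(\R_+,\cH)$ to a version of $Z$ if and only if \eqref{Q} holds. This version has continuous paths.

\item[(d)] Suppose that $Z^n\Rightarrow Z$ as in \textnormal{(c)}, and let $x^n\in C(\R_+,\cH)$ be deterministic. Then $\sa(Y^n-x^n)$ converges in law if and only if $\sa(\E Y^n-x^n)$ converges in $C(\R_+,\cH)$ to some $m$. The limit is then $Z+m$.
\end{itemize}
\end{theorem}

\subsection{Discussion of the assumptions}

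We give two ways to check (D2). Both propositions are proved in Appendix \ref{appA}.

\subsubsection{A criterion on the coefficients}

Suppose that the coordinate function is injective, so that $Y^n$ is Markov and $\beta^n_t=f^n(Y^n_t)$. Let $\nu^n(x,\mathrm dh)$ be the rate at which $z^n$ jumps by $h$ in the state $x$. Let $\XX\subset\BB_1$ be a separable Banach space with a larger norm such that
\[
\int_0^T\|e^{tA_0}\|_{L(\BB_1,\XX)}\dd t<\infty .
\]
The choice $\XX=\BB_1$ is always possible. Suppose that $Y^n$ lives in a set $\cS_n\subset\XX\times\BB_2$ which is invariant under the dynamics, and let $\rho$ be the distance of $\XX\times\BB_2$.

\begin{proposition}\label{crit}
Suppose that for $x,\tilde x\in\cS_n$ the first component $f^n_1$ and the jump kernel satisfy
\begin{equation}\label{lip}
\|f^n_1(x)-f^n_1(\tilde x)\|+\int\|h\|\,\big|\nu^n(x,\cdot)-\nu^n(\tilde x,\cdot)\big|(\mathrm dh)\le C\|x-\tilde x\| .
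\end{equation}
Let $U^n_0$ be deterministic. Let $z^n_0$ be a finite sum of independent, finitely valued variables $\xi_i$ whose ranges have diameters at most $\varpi_i$. Then, for $q\ge2$, $t\le T$ and every $1$-Lipschitz map $g$ from $(\cS_n,\rho)$ to a separable Hilbert space,
\begin{equation}\label{conc}
\E\|g(Y^n_t)-\E g(Y^n_t)\|^q\le C_q\,\E\Big(\sum_i\varpi_i^2+\sum_{s\le T}\|J^n_s\|^2\Big)^{q/2},
\end{equation}
whenever the right-hand side is finite. In particular, \textnormal{(D1)} implies \textnormal{(D2)} if $\alpha_n\sum_i\varpi_i^2$ is bounded.
\end{proposition}

\subsubsection{The theorem of Riedler and Thieullen}

In \cite{RT} one has $\mathcal E\subset V\subset E\subset V^*\subset\mathcal E^*$, and $y=(u,p)$ solves $\dot y=f(y)$ with
\[
f(u,p)=\big(A(p)u+B(u,p),F(u,p)\big).
\]
We read Assumptions A and C of \cite{RT} as they are used in the proof given there:
\begin{itemize}
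\item The initial fluctuations converge in law in $X^*\times\mathcal E^*$, and (C2) is a mean square bound.
\item The bound on the jumps in (C6.2) is deterministic.
\item In (C7), the derivative of $f$ at $x$ extends to a bounded operator $\tilde f'[x]$ on $X^*\times\mathcal E^*$. This operator is Lipschitz in $x\in X\times E$ and continuous in time along $y$.
\end{itemize}

\begin{proposition}\label{contain}
These assumptions imply \textnormal{(D1)--(D5)} and \eqref{Q}, with $\BB=\cH=X^*\times\mathcal E^*$, $\cT=\cH^*$, $A_0=0$ and $\cK(t)=\tilde f'[y(t)]$. Moreover, $\sa(\E Y^n-y)$ converges in $C(\R_+,\cH)$ to a solution of the linearised equation.
\end{proposition}

By parts (c) and (d) of Theorem \ref{main}, $\sa(Y^n-y)$ then converges to the mild solution of the linearised stochastic equation. This recovers \cite[Thm.~4.1, Cor.~4.1]{RT}.

\subsubsection{The variance bound cannot be removed}

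One might hope that a Law of Large Numbers, smooth coefficients and a limit theorem for the martingales are enough. This is false.

\begin{example}\label{counter}
Let $H=\R$ and $E=\ell^2$, with basis $(e_k)$. Let $\BB=\cH=\R\times\{p:\sum_kk^{-2}p_k^2<\infty\}$, and let $\rho_n$ be the distance of $\R\times\ell^2$. Take $\cL=\cK=0$ and $\alpha_n=n^2$. With a continuous-time simple random walk $\Sigma$, put
\[
z^n_t=n^{-1}\Sigma_{nt}\,e_n,\qquad \dot U^n=\frac{\|z^n\|_{\ell^2}^2}{1+\|z^n\|_{\ell^2}^2},\qquad U^n_0=0 .
\]
Then $Y^n\to0$ in $H\times E$. The drift is smooth and Lipschitz, and its derivative vanishes at the origin, so (D3) holds. The left-hand side of (D1) equals $T/n$, so (D1) and \eqref{Q} hold with $G=0$. Condition (D4) holds with $\zeta=0$. Finally, (D5) holds because $\sa\,\dot U^n_t\le\Sigma_{nt}^2/n$ is bounded in $L^2$ and $\sa\,z^n_t\to0$ in mean square in $\BB_2$.

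Thus \eqref{limit} gives $Z=0$. However, by Donsker's theorem the first component of $Z^n_t$ converges to $\int_0^t(\mathsf B_s^2-s)\dd s$, where $\mathsf B$ is a Brownian motion.

The constant in (D2) may not even diverge slowly. Let $\kappa_n\to\infty$ with $\kappa_n\le\sqrt n$, and take instead $z^n_t=\kappa_nn^{-3/2}\Sigma_{nt}e_n$ and $\dot U^n=\|z^n\|_{\ell^2}/\kappa_n$. Then (D2) holds with $C\kappa_n^2$ in place of $C$, and the other conditions hold as before. The limit is now $\int_0^t(|\mathsf B_s|-\E|\mathsf B_s|)\dd s$.
\end{example}

\section{Proof of Theorem \ref{main}}\label{proofs}

We first show that the centred nonlinear remainder vanishes. We then identify the limit, prove tightness, and finish with the two converse statements.

\subsection{Linearisation}

\begin{lemma}\label{key}
Let $\xi$ be a random element of a metric space such that $\Var g(\xi)\le v^2$ for all real $1$-Lipschitz functions $g$. Let $q$ be $L$-Lipschitz, and suppose that $q$ is $\eps$-Lipschitz on a set $\cG$ with $\pi=\PP(\xi\notin\cG)\le1/2$. Then
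\[
\E|q(\xi)-\E q(\xi)|\le v\big(\eps+3(L+\eps)\sqrt\pi\,\big).
\]
\end{lemma}

\begin{proof}
McShane's extension $\tilde q(x)=\inf_{x'\in\cG}\{q(x')+\eps\,\mathrm{dist}(x,x')\}$ is $\eps$-Lipschitz and equals $q$ on $\cG$. The variable $e=(q-\tilde q)(\xi)$ has variance at most $(L+\eps)^2v^2$, and it vanishes outside an event of probability $\pi$. By the Cauchy--Schwarz inequality, $(\E|e|)^2\le\pi\,\E e^2$. It follows that $\Var e\ge\frac12\E e^2$, and hence $\E|e|\le\sqrt{2\pi}\,(L+\eps)v$. Finally, $\E|q(\xi)-\E q(\xi)|\le(\Var\tilde q(\xi))^{1/2}+2\E|e|$.
\end{proof}

Define
\[
Q^n_s=\sa\,(\beta^n_s-\E\beta^n_s)-\cK(s)Z^n_s .
\]
For $\varphi\in\cT$ put $q(x)=\la f^n_s(x)-\cK(s)x,\varphi\ra$. This function is $C\|\varphi\|$-Lipschitz, and
\[
\la Q^n_s,\varphi\ra=\sa\big(q(Y^n_s)-\E q(Y^n_s)\big)+\sa\,\la r^n_s-\E r^n_s,\varphi\ra .
\]
By (D2), the $L^1$-norm of the first term is at most $C\|\varphi\|$. By (D3)(i) and Lemma \ref{key}, it tends to zero for each $s$ and $\varphi$. Dominated convergence and (D3)(ii) give
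\begin{equation}\label{BG}
\int_0^T\E|\la Q^n_s,\varphi_s\ra|\dd s\longrightarrow0\qquad\text{for every bounded measurable }s\mapsto\varphi_s\in\cT .
\end{equation}
Now subtract from \eqref{mild} its expectation, multiply by $\sa$ and apply \eqref{voc}. We obtain
\[
\la Z^n_t-\widetilde Z^n_t,\varphi\ra=\int_0^t\la Q^n_s,S(t,s)^*\varphi\ra\dd s ,
\]
and (a) follows from \eqref{BG}.

\subsection{Characterisation of the limit}

We use the martingale central limit theorem \cite[Thm.~7.1.4]{EK}. It states that $\R^m$-valued martingales starting at zero converge to a continuous Gaussian martingale if two conditions hold. Their largest jumps on bounded intervals must tend to zero in $L^1$, and their quadratic covariations must converge in probability to its deterministic covariance.

The quadratic variation of $\la W^n,\Phi\ra$ is the left-hand side of \eqref{Q}. Hence (D1) gives
\begin{equation}\label{Wbound}
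\E\la W^n_t,\varphi\ra^2\le C\|\varphi\|^2,\qquad t\le T,\ \varphi\in\cT .
\end{equation}
Assume \eqref{Q}. Since the functions in \eqref{Q} are increasing and their limit is continuous, the convergence is locally uniform. So the largest jump tends to zero in probability, and by (D1) also in $L^1$. Covariations converge by polarisation. Thus $(\la W^n,\varphi_j\ra)_{j\le m}\Rightarrow(W(\varphi_j))_{j\le m}$ in $\DD(\R_+,\R^m)$.

This argument remains valid after a change of measure with a uniformly bounded, $\cF_0$-measurable density. Use densities proportional to $2+\cos\la Z^n_0,\varphi\ra$ and $2+\sin\la Z^n_0,\varphi\ra$. Together with (D4), this shows that finitely many pairings of $(Z^n_0,W^n)$ converge jointly to those of the independent pair $(\zeta,W)$.

Fix finitely many pairs $(t,\varphi)$, and approximate each map $s\mapsto\cK(s)^*S(t,s)^*\varphi$ in $L^1((0,t),\cT)$ by step functions. By \eqref{Wbound}, the resulting error in $\la\widetilde Z^n_t,\varphi\ra$ is small in $L^1$, uniformly in $n$. The same holds for the error in \eqref{limit}. For step functions the continuous mapping theorem applies. Hence the finite-dimensional distributions of $\widetilde Z^n$ converge to those of $Z$, and (a) gives (b).

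\subsection{Tightness}

Assume (D4), (D5) and \eqref{Q}. For $\varphi\in\cH^*$, each of the three terms of $\la Z^n_0+R^n+W^n,\varphi\ra$ is $C$-tight. So every finite-dimensional projection of $Z^n$ is $C$-tight.

Fix an orthonormal basis of $\cH$, and let $\pi_m$ be the projection onto the orthogonal complement of its first $m$ elements. Choose times $0<t_1<\dots<t_k$ from the dense set in (D5), with $T\le t_k\le T+1$ and gaps at most $\eta$, including the gap from $0$. Since $W^n$ is a martingale, we have for $t\le t_j$
\[
Z^n_t=\E\big[Z^n_{t_j}-(R^n_{t_j}-R^n_t)\,\big|\,\cF_t\big].
\]
Therefore $\|\pi_mZ^n_t\|_\cH\le\E[\Xi\,|\,\cF_t]$ for $t\le T$, where
\[
\Xi=\sum_{j\le k}\|\pi_mZ^n_{t_j}\|_\cH+\sup_{s,t\le T+1,\ |t-s|\le\eta}\|R^n_t-R^n_s\|_\cH .
\]
Doob's inequality gives $\PP(\sup_{t\le T}\|\pi_mZ^n_t\|_\cH>\eps)\le\E\Xi/\eps$. By (D5), $\sup_n\E\Xi$ becomes arbitrarily small if we choose first $\eta$ small and then $m$ large. Thus $Z^n$ is $C$-tight in $\DD(\R_+,\cH)$. With (b), this proves that \eqref{Q} is sufficient in (c).

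\subsection{Necessity and change of centring}

Assume that $Z^n\Rightarrow Z$, and let $\Phi\in\cH_2^*$. Then
\[
\la Z^n_t,\Phi\ra=\la Z^n_0,\Phi\ra+\int_0^t\big(\la Z^n_s,\cK(s)^*\Phi\ra+\la Q^n_s,\Phi\ra\big)\dd s+\la W^n_t,\Phi\ra .
\]
On $[0,T]$, the total variation of the integral is bounded in $L^1$ by (D2) and \eqref{BG}. The martingale is bounded in $L^2$ by \eqref{Wbound}. These semimartingales therefore have the property P-UT. For such a sequence, convergence in law implies convergence in law of the quadratic variations \cite[Thm.~VI.6.26]{JS}. The limiting quadratic variation \eqref{qv} is deterministic and continuous, so \eqref{Q} holds for $\Phi\in\cH_2^*$. By density and (D1) it extends to $\cT_2$. This completes the proof of (c).

For (d), put $m^n=\sa(\E Y^n-x^n)$, which is continuous by \eqref{mild}. If $m^n\to m$, then $Z^n+m^n\Rightarrow Z+m$. Conversely, suppose that $Z^n+m^n$ converges in law. It has the same jumps as $Z^n$, so it is $C$-tight. Hence the difference $m^n$ is relatively compact in $C(\R_+,\cH)$. For any limit point $m$, the limit law is that of $Z+m$. Since $Z$ is centred, $m$ is the mean of this law and is therefore unique. \qed

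\section{Application to Electrophysiology}\label{appl}

\subsection{Compartmental membranes in arbitrary dimension}

We consider the model of \cite[Sec.~6.1]{RT} on a smooth bounded domain $D\subset\R^d$, $d\ge1$. Let $a,b\in C^2(\R)$ be positive, put $c=a+b$, and let $\bar v\in\R$. The macroscopic model $y=(u,p)$ solves
\begin{equation}\label{macro}
\dot u=\Delta u+p(\bar v-u),\qquad \dot p=F(u,p):=a(u)-c(u)p ,
\end{equation}
with Dirichlet boundary conditions. We assume that $u_0\in C^2(\overline D)$ vanishes on $\partial D$ and that $p_0\in C^1(\overline D,[0,1])$.

For each $n$, partition $D$ into finitely many measurable cells $D_k$ of positive measure. Let $\delta_n$ be their largest diameter, and assume only that $\delta_n\to0$. Let $\Pi$ be the operator which averages over the cells.

The cell $D_k$ contains $l_k\ge1$ channels, and the value of $z^n$ on $D_k$ is the fraction of them which are open. Each closed channel opens at rate $a(\Pi U^n)$, and each open channel closes at rate $b(\Pi U^n)$, evaluated on its cell. The potential solves
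\[
\dot U^n=\Delta U^n+z^n(\bar v-U^n),\qquad U^n_0=u_0 .
\]
Initially the channels are independent, and each is open with probability $\Pi p_0$. Define
\[
w_k=\frac{|D_k|}{l_k},\qquad \alpha_n=\Big(\sum_kl_kw_k^2\Big)^{-1},\qquad\gamma_n=\sa\,\max_kw_k,\qquad \mu_n=\alpha_n\sum_kw_k\mathbf 1_{D_k}\dd x .
\]
Then $\mu_n$ is a probability measure, and
\begin{equation}\label{size}
\alpha_n^{-1}\le|D|\max_k|D_k|\le C\delta_n^d .
\end{equation}

We write $H_\sigma$, $\sigma\in\R$, for the Hilbert scale of the Dirichlet Laplacian, and $H^{-\sigma}$ for the dual of the Sobolev space $H^\sigma(D)$. We put $\cH^\sigma=H_{2-\sigma}\times H^{-\sigma}$.

\begin{theorem}\label{membrane}
Let $d\ge1$ and $\sigma>d/2$. The sequence $Z^n=\sa(Y^n-\E Y^n)$ converges in law in $\DD(\R_+,\cH^\sigma)$ to a continuous process if and only if
\begin{equation}\label{LF}
\gamma_n\to0\quad\text{and}\quad\mu_n\text{ converges weakly to a measure }\mu\text{ on }\overline D .
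\end{equation}
The limit $Z=(V,P)$ is then the Gaussian mild solution \eqref{limit} of
\begin{equation}\label{spde}
\begin{aligned}
\mathrm dV&=\big[\Delta V-pV+(\bar v-u)P\big]\dd t,\\
\mathrm dP&=\big[(a'(u)-c'(u)p)V-c(u)P\big]\dd t+\mathrm dW,
\end{aligned}
\end{equation}
with
\[
G_t(\Phi,\Psi)=\int\big(a(u(t))(1-p(t))+b(u(t))p(t)\big)\Phi\Psi\dd\mu .
\]
Initially $V_0=0$, and $P_0$ is centred Gaussian with covariance $\int p_0(1-p_0)\Phi\Psi\dd\mu$.
\end{theorem}

\begin{remark}
The result \cite[Thm.~6.1]{RT} allows more general Gaussian initial fluctuations. It assumes $d=1$, asymptotically equal cells and channel numbers, $\min l_k\to\infty$ and $\delta_n\min l_k\to0$. Here one channel per cell is allowed, and $\mu$ may be singular.

The range $\sigma>d/2$ is optimal. Point evaluations are unbounded on $H^{d/2}(D)$, so an orthonormal basis of continuous functions satisfies $\sum_j\Phi_j(x)^2=\infty$ for every $x$. Hence $W_t\notin H^{-d/2}$ for $t>0$. Likewise $P_0\notin H^{-d/2}$, unless $P_0=0$.
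\end{remark}

We take
\[
\BB=L^1\times L^1,\qquad A_0=\Delta,\qquad\XX=W^{1,1},\qquad\cT=C(\overline D)\times C(\overline D),\qquad\cH=H_{-\sigma}\times H^{-\sigma}.
\]
The drift is $f^n(U,z)=(z(\bar v-U),F(\Pi U,z))$, and $r^n=0$. The operator $\cK(t)$ is the multiplication part of \eqref{spde}.

The heat semigroup is strongly continuous on $L^1$ and maps $C(\overline D)$ into itself. The Gaussian bound on the gradient of its kernel \cite[Ch.~IV, Thm.~16.3]{LSU} gives
\[
\|e^{t\Delta}\|_{L(L^r,W^{1,r})}\le Ct^{-1/2},\qquad r\in\{1,\infty\},\ 0<t\le T .
\]
By the comparison principle, all potentials are bounded by $v_*=\max(\|u_0\|_\infty,|\bar v|)$. Their source terms are therefore bounded, and so the potentials are bounded in $W^{1,\infty}$ and in $H_{3/2}$, uniformly in $n$ and $t\le T$. The equation for $p$ shows that $p$ is also bounded in $W^{1,\infty}$.

Let $\cS=\{(U,z)\in W^{1,1}\times L^1:|U|\le v_*,\ 0\le z\le1\}$, with the distance $\rho$ of $W^{1,1}\times L^1$. Let $\cS_n\subset\cS$ consist of the possible states of $Y^n$. Finally, let $y^n=(u^n,p^n)$ solve the \emph{deterministic compartmental model}
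\[
\dot y^n=\cL y^n+f^n(y^n),\qquad y^n(0)=(u_0,\Pi p_0).
\]
The following lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{aux}
\begin{itemize}
\item[(a)] $\|g-\Pi g\|_{L^r}\le C\delta_n\|g\|_{W^{1,r}}$ for $r\in\{1,2,\infty\}$.
\item[(b)] $\E\sup_{t\le T}\big(\|U^n_t-u(t)\|_{L^\infty}+\|z^n_t-p(t)\|_{H^{-1}}\big)\to0$, and the same holds for $y^n$. If $\sigma>1$, then $\sup_{t\le T}\|y^n(t)-y(t)\|_{\cH^\sigma}\le C\delta_n^2$.
\item[(c)] Let $\eps_n\to0$ and $\cG_n=\{(U,z)\in\cS:\|U-u(t)\|_{L^\infty}+\|z-p(t)\|_{H^{-1}}\le\eps_n\}$. For each $\varphi\in\cT$, the Lipschitz constant of $x\mapsto\la f^n(x)-\cK(t)x,\varphi\ra$ on $(\cG_n,\rho)$ tends to zero.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{membrane}]
(i) \emph{Conditions \textnormal{(D1)--(D3)}.} A jump in $D_k$ has $L^1$-norm $w_k$. The integral in \eqref{lip} therefore equals
\[
\|a(\Pi U)(1-z)-a(\Pi\tilde U)(1-\tilde z)\|_{L^1}+\|b(\Pi U)z-b(\Pi\tilde U)\tilde z\|_{L^1}.
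\]
Since $\Pi$ is a contraction of $L^1$, condition \eqref{lip} holds, and $f^n$ is Lipschitz on $\cS$ for the norm of $\BB$.

The number of jumps in $D_k$ up to time $T$ is dominated by a Poisson variable of mean $Cl_k$. Its $L^{q/2}$-norm is thus at most $C_ql_k$. We take for $\xi_i$ the contributions of the single channels to $z^n_0$, so that $\sum_i\varpi_i^2=1/\alpha_n$. By Minkowski's inequality, the right-hand side of \eqref{conc} is at most $C_q\alpha_n^{-q/2}$. This gives (D1) and (D2). Parts (b) and (c) of Lemma \ref{aux} give (D3).

\smallskip
(ii) \emph{Condition \textnormal{(D5)}.} Write $Z^n=(V^n,P^n)$ and $\hat\beta^n=\sa(\beta^n-\E\beta^n)$. Fix $d/2<\sigma'<\sigma''<\sigma$. The space $\BB$ embeds in $H_{-\sigma'}\times H^{-\sigma'}$. By \eqref{conc}, all moments of $Z^n_t$ and $\hat\beta^n_t$ in this space are bounded, uniformly in $n$ and $t\le T$.

We have $V^n_t=\int_0^te^{(t-s)\Delta}\hat\beta^n_{1,s}\dd s$. Recall that $\|e^{t\Delta}\|_{L(H_\kappa,H_{\kappa+2\theta})}\le Ct^{-\theta}$ for $\theta\ge0$. By H\"older's inequality, this convolution maps $L^q((0,T),H_{-\sigma'})$ boundedly into $C^\eps([0,T],H_{2-\sigma''})$ for large $q$ and small $\eps$. Thus
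\begin{equation}\label{Vbound}
\sup_n\E\|V^n\|^q_{C^\eps([0,T],H_{2-\sigma''})}<\infty .
\end{equation}
Since $R^n_t=(V^n_t,\int_0^t\hat\beta^n_{2,s}\dd s)$, condition (D5) follows by compact embedding. By \eqref{Vbound}, $V^n$ is also tight in $C(\R_+,H_{2-\sigma})$. Convergence of $Z^n$ in $\DD(\R_+,\cH)$ therefore implies convergence in $\DD(\R_+,\cH^\sigma)$.

\smallskip
(iii) \emph{Sufficiency of \eqref{LF}.} The variable $\la P^n_0,\Phi\ra$ is a sum of independent centred terms bounded by $\gamma_n\|\Phi\|_\infty$. Its variance is $\int\Pi p_0(1-\Pi p_0)(\Pi\Phi)^2\dd\mu_n$. Lindeberg's theorem gives (D4).

The compensator of the left-hand side of \eqref{Q} is
\begin{equation}\label{comp}
\int_0^t\!\int\big(a(\Pi U^n_s)(1-z^n_s)+b(\Pi U^n_s)z^n_s\big)(\Pi\Phi)^2\dd\mu_n\dd s .
\end{equation}
The compensated sum has second moment at most $C\alpha_n^2\sum_kl_kw_k^4\le C\gamma_n^2$. The integrand in \eqref{comp} is bounded, and $\Pi U^n\to u$ uniformly, in probability. It thus suffices to show that $\int(z^n_t-p(t))\chi\dd\mu_n\to0$ in probability for each $t$ and $\chi\in C(\overline D)$.

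Put $k_t=\exp\int_0^tc(u(s))\dd s$. Solving the linear equation for $z^n-p$ pointwise in $x$, we find
\[
k_t\,(z^n_t-p(t))=(z^n_0-\Pi p_0)+\int_0^tk_s\dd M^n_s+o(1),
\]
where the error tends to zero uniformly in $x$, in probability. Integrate against $\chi k_t^{-1}\mu_n$. An initial state or a jump of one channel in $D_k$ contributes at most $C\mu_n(D_k)/l_k=C\alpha_nw_k^2$. So the first two terms give centred variables of variance at most $C\alpha_n^2\sum_kl_kw_k^4\le C\gamma_n^2$. This proves \eqref{Q}, and Theorem \ref{main}(c) applies.

\smallskip
(iv) \emph{Necessity of \eqref{LF}.} Suppose that $Z^n$ converges to a continuous process. Then the largest jump of $\la P^n,1\ra$ on $[0,1]$ tends to zero in probability. A cell with maximal $w_k$ jumps at rate at least $\min_{|v|\le v_*}\min(a(v),b(v))>0$, and each of its jumps changes $\la P^n,1\ra$ by $\pm\gamma_n$. Hence $\gamma_n\to0$.

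Let $\mu$ be a weak limit point of $(\mu_n)$. By (iii), the limit of $Z^n$ solves \eqref{spde} with this $\mu$. By \eqref{qv} and polarisation, its law determines the measure $\big(\int_0^1(a(u)(1-p)+b(u)p)\dd t\big)\mu$. The factor in front of $\mu$ is continuous and positive, so $\mu$ is unique.
\end{proof}

\subsection{Deterministic centrings}

Fix $\sigma>d/2$. We call a deterministic sequence $x^n$ \emph{admissible} if $\sa(\E Y^n-x^n)\to0$ in $C(\R_+,\cH^\sigma)$. The proof of Theorem \ref{main}(d) applies also in $\cH^\sigma$. So under \eqref{LF}, admissibility means exactly that $x^n$ may replace $\E Y^n$ in Theorem \ref{membrane}. By \emph{cubic cells} we mean the intersections of $D$ with the cubes of a grid of side $h_n\to0$.

\begin{theorem}\label{centring}
\begin{itemize}
\item[(a)] If $d\le3$, then $y^n$ is admissible for all partitions and channel numbers. For each $d\ge4$ there is a model with cubic cells and one channel per cell for which neither $y^n$ nor $y$ is admissible.
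\item[(b)] If $\sigma>1$ and $\alpha_n\delta_n^4\to0$, then $y$ is admissible. In every dimension there are coefficients such that, for cubic cells and arbitrary channel numbers, $y$ is admissible only if $\alpha_n\delta_n^4\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $(\bar U,\bar z)=\E Y^n$.

\smallskip
(i) \emph{Admissibility of $y^n$ for $d\le3$.} We may choose $\sigma''<2$ in \eqref{Vbound}. Then $V^n_t$ is bounded in mean square in a space which is compactly embedded in $L^2$.

Put $e^n_t=\sa\big(\E f^n(Y^n_t)-f^n(\E Y^n_t)\big)$. Taylor's formula gives
\[
e^n_t=-\Big(\E\big[(z^n_t-\bar z_t)V^n_t\big],\ c'(\Pi\bar U_t)\,\E\big[(z^n_t-\bar z_t)\Pi V^n_t\big]\Big)+O\big(\alpha_n^{-1/2}\,\E\|V^n_t\|^2_{L^2}\big)
\]
in $\BB$. In particular, $e^n_t$ is bounded in $\BB$. By Lemma \ref{aux}(b), the bounded function $z^n_t-\bar z_t$ tends to zero in probability, uniformly as a functional on each compact subset of $L^2$. Moreover, $\Pi\to I$ uniformly on such subsets, and $c'(\Pi\bar U_t)\to c'(u(t))$ uniformly. Hence $\la e^n_t,\varphi\ra\to0$ for all $\varphi\in\cT$.

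The function $m^n=\sa(\E Y^n-y^n)$ satisfies
\[
m^n_t=\int_0^te^{(t-s)\cL}g^n_s\dd s,\qquad g^n_s=e^n_s+\sa\big(f^n(\E Y^n_s)-f^n(y^n(s))\big).
\]
By Gronwall's lemma, $m^n$ and $g^n$ are bounded in $\BB$ on $[0,T]$. The smoothing of the heat semigroup then bounds $m^n$ in $W^{1,1}\times L^1$. By Lemma \ref{aux}(b) and (c),
\[
\la g^n_s-\cK(s)m^n_s,\varphi\ra\to0\qquad\text{for all }s\text{ and }\varphi\in\cT .
\]
Formula \eqref{voc} and dominated convergence give $\la m^n_t,\varphi\ra\to0$. Since $g^n$ is bounded in $\BB$, the argument for \eqref{Vbound} shows that $m^n$ is relatively compact in $C([0,T],\cH^\sigma)$. Thus $m^n\to0$ in that space.

\smallskip
(ii) \emph{Admissibility of $y$.} By \eqref{size}, the condition $\alpha_n\delta_n^4\to0$ forces $d\le3$. Now combine (i) with the last estimate of Lemma \ref{aux}(b).

\smallskip
(iii) \emph{The counterexample for $d\ge4$.} Take $a=b=1$, $p_0=1/2$, $\bar v=1$, $u_0=0$, cubic cells and $l_k=1$. Then $y^n=y$ and $p\equiv1/2$. The channels are independent and stationary, with covariance $\frac14e^{-2|t-s|}$.

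Let $\mathsf B$ be the diffusion generated by $\Delta$, with exit time $\tau$ from $D$ and expectation $\mathbf E_x$. Put $I=\int_0^{1\wedge\tau}z^n_{1-s}(\mathsf B_s)\dd s\in[0,1]$. The Feynman--Kac formula gives
\[
1-U^n_1(x)=\mathbf E_xe^{-I},\qquad 1-u(1,x)=\mathbf E_xe^{-\E I},
\]
where $\E$ averages over the channels only. By Taylor's formula, $\E e^{-I}-e^{-\E I}\ge\frac12e^{-1}\Var I$. Therefore
\[
u(1,x)-\bar U_1(x)\ge c_0\,\mathbf E_x\int_0^{1\wedge\tau}\!\!\int_0^{1\wedge\tau}\mathbf 1\{\mathsf B_s,\mathsf B_r\text{ lie in the same cell}\}\dd r\dd s
\]
for some $c_0>0$.

Let $x$ range over a closed ball in $D$. With probability bounded below, $\mathsf B$ stays in a fixed compact subset of $D$ up to time $1/2$. Started at any point of that subset, it lies in its initial cube at any given time $r\le h_n^2$, without having left $D$, with probability bounded below for large $n$. By the Markov property, the right-hand side is at least $c_1h_n^2$ with $c_1>0$.

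By \eqref{size}, $\sa\,(u(1,\cdot)-\bar U_1)\ge c_2h_n^{2-d/2}$ on the ball, with $c_2>0$. Testing against a non-negative bump function shows that $y$ is not admissible for $d\ge4$.

\smallskip
(iv) \emph{Necessity of $\alpha_n\delta_n^4\to0$.} Let $c$ be constant, let $a$ be affine on $[-v_*,v_*]$ with slope $a'\ne0$, and let $u_0\not\equiv0$. Then
\[
\frac{\mathrm d}{\mathrm dt}(\bar z-p)=a'(\bar U-u)-c(\bar z-p)-a'(\bar U-\Pi\bar U).
\]
If $y$ is admissible, integration in time gives, for all $t$ and $\Phi\in C_c^\infty(D)$,
\begin{equation}\label{nec}
\sa\int_0^t\la\bar U_s-\Pi\bar U_s,\Phi\ra\dd s\longrightarrow0 .
\end{equation}

We have $\la g-\Pi g,\Phi\ra=\la g-\Pi g,\Phi-\Pi\Phi\ra$. By Lemma \ref{aux}(a), the functionals $g\mapsto h_n^{-2}\la g-\Pi g,\Phi\ra$ are uniformly bounded on $H^1$. Taylor expansion on each cube shows that they converge to $\frac1{12}\int\nabla g\cdot\nabla\Phi$ for smooth $g$, and hence for all $g\in H^1$.

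Furthermore $\bar U_s\to u(s)$ in $H^1$, by Lemma \ref{aux}(b) and the bound in $H_{3/2}$. So the left-hand side of \eqref{nec} equals
\[
\sa\,h_n^2\Big(\frac1{12}\int_0^t\!\int\nabla u(s)\cdot\nabla\Phi\dd x\dd s+o(1)\Big).
\]
Since $u_0$ is not harmonic, the integral is non-zero for a suitable $\Phi$ and small $t$. Thus $\sa\,h_n^2\to0$. As $\delta_n\le\sqrt d\,h_n$, the claim follows.
\end{proof}

\appendix

\section{Proofs of the two criteria}\label{appA}

\subsection{Proof of Proposition \ref{crit}}

We omit the index $n$. Start two copies $Y,\tilde Y$ at states $(U,z)$ and $(U,\tilde z)$ with the same first component. Let them jump together according to the kernel $\nu(Y,\cdot)\wedge\nu(\tilde Y,\cdot)$, and separately according to the two remaining kernels.

Joint jumps do not change $z-\tilde z$. By \eqref{lip}, the sum of the norms of the separate jumps has compensator at most $C\int\|Y_s-\tilde Y_s\|\dd s$. The mild formula bounds $\|U_t-\tilde U_t\|$ by an integral of the same form. Stop the processes when their distance first exceeds a large level, apply Gronwall's lemma, and let the level tend to infinity. This gives $\E\|Y_t-\tilde Y_t\|\le C\|z-\tilde z\|$ for $t\le T$.

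Using the mild formula again, with the integrability of $\|e^{tA_0}\|_{L(\BB_1,\XX)}$, we obtain
\begin{equation}\label{couple}
\E\rho(Y_t,\tilde Y_t)\le C\|z-\tilde z\|,\qquad t\le T .
\end{equation}

First let $g$ be bounded, and put $\Gamma(s,x)=\E_xg(Y_{t-s})$. By \eqref{couple}, $\Gamma(s,\cdot)$ is $C$-Lipschitz in the coordinate $z$. Let $x_s$ be a trajectory of the flow without jumps, and let $\lambda_s$ be the total jump rate along it. Conditioning on the first jump gives
\[
\Gamma(s,x_s)=e^{-\int_s^t\lambda}g(x_t)+\int_s^te^{-\int_s^r\lambda}\int\Gamma\big(r,x_r+(0,h)\big)\,\nu(x_r,\mathrm dh)\dd r .
\]
So $s\mapsto\Gamma(s,x_s)$ is absolutely continuous.

The martingale $\Gamma(s,Y_s)=\E[g(Y_t)|\cF_s]$ therefore has finite variation and jumps only when $Y$ does. Its quadratic variation is at most $C\sum_{s\le t}\|J_s\|^2$. Similarly, revealing the $\xi_i$ one at a time writes $\Gamma(0,Y_0)-\E g(Y_t)$ as a sum of martingale increments bounded by $C\varpi_i$. The Burkholder--Davis--Gundy inequality in Hilbert spaces gives \eqref{conc}.

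For general $g$, compose with the projection onto a large ball, which is $1$-Lipschitz. Since $g(Y_t)$ is finite almost surely, \eqref{conc} bounds the means of these truncations uniformly. Fatou's lemma and dominated convergence complete the proof. \qed

\subsection{Proof of Proposition \ref{contain}}

Put $h^n=Y^n-y$. We use two results of \cite{RT}. The Law of Large Numbers \cite[Thm.~3.1]{RT} gives $h^n_t\to0$ in probability in $H\times E$. The estimate in \cite[Lemma~4.1]{RT} and its proof give
\begin{equation}\label{RTb}
\sup_{n,\,t\le T}\alpha_n\E\|h^n_t\|^2_{H\times V^*}<\infty .
\end{equation}
Condition (C8) bounds a moment of $\|h^n_t\|_{X\times E}$ of order greater than two. Hence $\E\|h^n_t\|^2_{H\times E}\to0$, boundedly in $t\le T$.

\smallskip
\emph{Conditions \textnormal{(D1)}, \textnormal{(D2)}, \textnormal{(D4)} and \eqref{Q}.} Condition (C3.1) gives (D1). With $\rho_n$ the distance of $\BB$, we have $\Var g(Y^n_t)\le\E\|h^n_t\|^2$ for $1$-Lipschitz $g$, so \eqref{RTb} gives (D2). The initial fluctuations converge in law and are bounded in mean square. Their means thus converge to some $m_0\in\cH$, and (D4) follows.

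The compensator of the sum in \eqref{Q} converges by (C5.1). By (D1) and (C6.2), the compensated sum has second moment at most
\[
C\eps^2+C\,\E\,\#\{s\le t:\sa|\la J^n_s,\Phi\ra|>\eps\}
\]
for every $\eps>0$. The last expectation tends to zero by (C6.1). This proves \eqref{Q}.

\smallskip
\emph{Condition \textnormal{(D3)}.} Take $f^n_t(x)=f(y(t))+\cK(t)(x-y(t))$, for which (D3)(i) is trivial. Then
\[
r^n_t=\big(0,\mathcal A^nz^n-F(Y^n_t)\big)+q_t(h^n_t),\qquad q_t(h)=f(y(t)+h)-f(y(t))-\cK(t)h .
\]
The first term satisfies (D3)(ii) for step functions by (C5.2), and then in general by (C3.2). For the second, (C7) gives $q_t(0)=0$ and
\begin{equation}\label{taylor}
\|q_t(h)-q_t(\tilde h)\|\le C\big(\|h\|_{X\times E}+\|\tilde h\|_{X\times E}\big)\|h-\tilde h\| .
\end{equation}

There is a positive self-adjoint operator $\Lambda$ on $H$ with $\|v\|_X=\|\Lambda v\|_H$ and $\|v\|_{X^*}=\|\Lambda^{-1}v\|_H$. For $\lambda\ge1$ and $h=(h_1,h_2)$, put $\tilde h=(\mathbf 1_{\{\Lambda\le\lambda\}}h_1,h_2)$. Applying \eqref{taylor} to the pairs $(\tilde h,0)$ and $(h,\tilde h)$ gives
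\[
\|q_t(h)\|\le C\lambda\|h\|_{H\times E}\|h\|+C\lambda^{-1}\|h\|_{X\times E}\|h_1\|_H .
\]
By the Cauchy--Schwarz inequality, \eqref{RTb} and (C8),
\[
\sa\,\E\|q_t(h^n_t)\|\le C\lambda\big(\E\|h^n_t\|^2_{H\times E}\big)^{1/2}+C/\lambda .
\]
Integrate in $t$, and let first $n\to\infty$ and then $\lambda\to\infty$. This proves (D3)(ii).

\smallskip
\emph{Condition \textnormal{(D5)} and the mean.} By \eqref{taylor}, \eqref{RTb}, (C8), (C3.2) and H\"older's inequality, $\sa(\beta^n-f(y))$ is bounded in $L^q([0,T]\times\Omega,\cH)$ for some $q>1$. This gives the condition on $R^n$ in (D5). It also shows that $m^n=\sa\,\E h^n$ is equicontinuous.

For almost every $t$, (C4) and \eqref{RTb} make $\sa\,h^n_t$ tight and uniformly integrable. So its means $m^n_t$ form a relatively compact set, and the rest of (D5) follows. By the Arzel\`a--Ascoli theorem, $m^n$ is relatively compact in $C(\R_+,\cH)$. Finally, \eqref{voc} gives
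\[
m^n_t=S(t,0)m^n_0+\sa\int_0^tS(t,s)\,\E r^n_s\dd s .
\]
By (D3)(ii), the only limit point is $S(\cdot,0)m_0$. \qed

\section{Proof of Lemma \ref{aux}}\label{appB}

(a) Extend $g$ to $\R^d$, and tile $\R^d$ by cubes $Q$ of side $\delta_n$. Assign each cell to one cube which it meets. The cells assigned to $Q$ lie in the concentric cube $3Q$. On their union, $\Pi$ is an $L^r$-contraction which fixes constants. By Poincar\'e's inequality, the $L^r$-norm of $g-\Pi g$ on this union is at most $C\delta_n\|\nabla g\|_{L^r(3Q)}$. The cubes $3Q$ have bounded overlap, and (a) follows.

\medskip

(b) Let $(U,z)$ denote $Y^n$ or $y^n$. Then
\[
z_t=\Pi p_0+\int_0^tF(\Pi U_s,z_s)\dd s+N_t ,
\]
with $N=z^n_0-\Pi p_0+M^n$ in the first case and $N=0$ in the second. Since $U$ is uniformly Lipschitz,
\[
F(U,z)-F(\Pi U,z)=\partial_uF(\Pi U,z)\,(U-\Pi U)+O(\delta_n^2)
\]
uniformly on $D$. The first term on the right is $O(\delta_n)$, and it has mean zero on each cell because $z$ is constant on cells. Its pairing with $\psi\in H^1$ thus equals its pairing with $\psi-\Pi\psi$. By (a), $\|F(U,z)-F(\Pi U,z)\|_{H^{-1}}\le C\delta_n^2$. In the same way, $\|p_0-\Pi p_0\|_{H^{-1}}\le C\delta_n^2$.

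Put $e(t)=\|U_t-u(t)\|_{L^2}+\|z_t-p(t)\|_{H^{-1}}$. We have
\begin{align*}
z(\bar v-U)-p(\bar v-u)&=(\bar v-u)(z-p)-z(U-u),\\
F(U,z)-F(u,p)&=\big(F(U,z)-F(u,z)\big)-c(u)(z-p).
\end{align*}
Lipschitz functions are multipliers on $H^{-1}$, so both differences have $H^{-1}$-norm at most $Ce(t)$. Since $\|e^{t\Delta}\|_{L(H^{-1},L^2)}\le Ct^{-1/2}$, we obtain
\[
e(t)\le C\delta_n^2+\|N_t\|_{H^{-1}}+C\int_0^t(t-s)^{-1/2}e(s)\dd s .
\]
The singular Gronwall lemma \cite[Lemma~7.1.1]{Henry} gives
\[
\sup_{t\le T}e(t)\le C\Big(\delta_n^2+\sup_{t\le T}\|N_t\|_{H^{-1}}\Big).
\]

Choose $r\in(1,2)$ such that $L^r$ embeds in $H^{-1}$. Independence of the initial states and Doob's inequality give
\[
\E\sup_{t\le T}\|N_t\|^2_{H^{-1}}\le C\sum_kl_k^{-1}\|\mathbf 1_{D_k}\|^2_{H^{-1}}\le C\sum_k|D_k|^{2/r}\longrightarrow0 .
\]
For uniformly Lipschitz functions, convergence in $L^2$ implies uniform convergence. This proves the first assertion.

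For $y^n$ we have $e\le C\delta_n^2$. If $\sigma>1$, then $\|e^{t\Delta}\|_{L(H^{-1},H_{2-\sigma})}$ is integrable near zero, and the last assertion follows from the mild formula.

\medskip

(c) Let $x=(U,z)$ and $\tilde x=(\tilde U,\tilde z)$ lie in $\cG_n$, and put $V=U-\tilde U$ and $P=z-\tilde z$. Define $\bar a=\int_0^1a'(\Pi\tilde U+\theta\,\Pi V)\dd\theta$, and define $\bar c$ likewise. The two components of $f^n(x)-f^n(\tilde x)-\cK(t)(x-\tilde x)$ are
\[
(u-U)P-(\tilde z-p)V
\]
and
\begin{multline*}
\big[\bar a-a'(u)-(\bar c-c'(u))\tilde z\big]\Pi V+\big(a'(u)-c'(u)\tilde z\big)(\Pi V-V)\\
-\big(c(\Pi U)-c(u)\big)P-c'(u)(\tilde z-p)V .
\end{multline*}
Both $\Pi U$ and $\Pi\tilde U$ are within $\eps_n+C\delta_n$ of $u$ in the uniform norm. By (a), every term not containing $\tilde z-p$ has $L^1$-norm at most $C(\eps_n+\delta_n)\rho(x,\tilde x)$.

After pairing with $\varphi$, the two remaining terms have the form $\int(\tilde z-p)\chi V\dd x$ with a fixed bounded function $\chi$. Now $|\tilde z-p|\le1$ and $\|\tilde z-p\|_{H^{-1}}\le\eps_n$. So $\tilde z-p$ tends to zero uniformly as a functional on each compact subset of $L^1$, uniformly over $\tilde x\in\cG_n$. By Rellich's theorem, the set $\{\chi V:\|V\|_{W^{1,1}}\le1\}$ is relatively compact in $L^1$. These terms are therefore $o(1)\rho(x,\tilde x)$. \qed

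\end{document}
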